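\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{enumitem}
\setlist{nolistsep}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{assp}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ind}{\mathbf{1}}

\title{Robust Persuasion against\\ Independent Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sender commits to an experiment. She does not know what else the receiver will learn, only that it is conditionally independent of her own signal. Which states can she leave pooled without lowering her worst-case payoff? Dworczak and Pavan (2022) answer this question when outside information can be arbitrarily correlated with the sender's. We answer it for independent information. Our condition is necessary and sufficient, allows any finite number of states, and covers all $C^2$ payoffs as well as generic problems with finitely many actions. It requires certain Dirichlet averages of the sender's gain over full disclosure, and of the boundary slopes of this gain, to be positive. With finitely many actions, generically, a set of states can be pooled if and only if each of its pairs can, and the test for a pair has a closed form.
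\end{abstract}

\section{Introduction}

How much can a persuader safely hide when she does not know what her audience will learn elsewhere? A firm that designs a product trial does not know which reviews buyers will read. A regulator who designs a stress test does not know what research investors have bought. In such cases the persuader may know nothing about the quality of the other sources, and still be confident that they do not react to the outcome of her own test.

\citet{DP} provide the standard framework for this problem. A sender first restricts herself to the policies that do best against the worst outside information, and then chooses among them according to her conjecture. In their baseline model, Nature can tailor the outside information to the realization of the sender's signal. They prove a separation theorem: a set of states can be pooled by a worst-case optimal policy exactly when no belief on that set is worse for the sender than full disclosure. One bad belief is enough to force separation, because Nature can steer the receiver to it.

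This argument breaks down when outside information is conditionally independent of the sender's. A single outside signal then moves all of the sender's posteriors at once. If it moves one of them to a bad belief, it may move the others to good ones. Dworczak and Pavan take up this case in supplementary material and obtain partial results. To our knowledge, no necessary and sufficient condition for pooling has been given, even with two states.

We give such a condition. With two states it reads as follows. Let $u(\mu)$ be the sender's gain over full disclosure when the receiver's belief is $\mu\in[0,1]$. Unless $u$ vanishes, the sender can safely withhold information if and only if
\[
\int_0^1 \frac{u(\mu)}{\mu^{1+\alpha}(1-\mu)^{2-\alpha}}\,d\mu>0\qquad\text{for every }\alpha\in[0,1].
\]
So the pointwise inequality $u\ge0$ of the correlated model gives way to a one-parameter family of averages. With more states, the same kind of test is applied on each smallest face of the simplex where the gain does not vanish. A second test is applied to the slopes of the gain at the faces where it does vanish. Theorem \ref{main} shows that these tests together are exactly what is needed.

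The intuition comes from log-odds, in which independent evidence acts as a shift. Suppose we average the sender's payoff over Nature's shifts with exponential weights. The sender's policy then factors out as a positive constant, so the averages of $u$ itself cannot be negative. Conversely, the sender can spread her log-odds so widely that their density looks exponential on every bounded window. Each shift then confronts her with approximately one of those averages. Bayes' rule forces the local exponent of her density to sweep through $[0,1]$, and it need go only slightly beyond. This is why these exponents, and no others, appear in the test.

The result is simplest when the receiver has finitely many actions. Generically, the pairs of states that can be pooled form a graph, and the sets that can be pooled are its cliques. How badly the sender fares at beliefs involving three or more states plays no role. Finitely many signal realizations then suffice, but their number cannot be bounded, even with two states and three actions.

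Section 2 presents the model and Section 3 the case of two states. Section 4 states the general result, and Section 5 applies it. Section 6 examines our assumptions and Section 7 concludes. All proofs are in Appendix A.

\textbf{Related literature.} We build on the persuasion model of \citet{KG} and the notion of worst-case optimality in \citet{DP}. \citet{HW} study a sender who is unsure about the receiver's private information, and \citet{Kos} one who is unsure about his prior. \citet{AGS} consider unknown independent information in cheap talk. More recently, \citet{KY} give an axiomatic model of robust persuasion, and \citet{VT} let the sender learn an unknown independent source over time.

\citet{RC} study senders with zero-sum payoffs who choose independent experiments. Their results say when equilibrium play must separate a set of states. We ask when one given sender must do so. We use three of their devices: a deviation that induces one interim belief and otherwise reveals the state, the reduction to minimal sets of states, and interim beliefs that push all posteriors toward a face of the simplex. The role of slopes at degenerate beliefs appears both in their paper and in Dworczak and Pavan's treatment of independence.

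Mathematically, we ask when convolution with a positive measure can make a function nonnegative. Criteria of this kind go back to \citet{Poi} for polynomials. See \citet{Han} for several variables, and \citet{DE} and \citet{KV} for continuous analogues. \citet{PST} and \citet{MPST} use related ideas to compare risks and experiments. Our Lemma \ref{smooth} belongs to this family, and we prove it directly. The additional work comes from Bayes-plausibility, which restricts the measure, and from the boundary of the simplex, where the relevant transforms have poles or fail to exist.

\section{Model}

The state $\omega$ lies in a finite set $\Omega$ with $N\ge2$ elements. The common prior $\pi$ has full support. A sender chooses an experiment, which we identify with its distribution of beliefs. A \emph{policy} is therefore a Borel probability measure $\rho$ on $\Delta(\Omega)$ with mean $\pi$. Nature chooses a second experiment $\nu$, described in the same way. The two signals are independent conditional on the state. The receiver observes both experiments and both signals.

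The sender's payoff is a bounded Borel function $V$ of the receiver's final belief. Let $\delta_\omega$ be the belief that is certain of $\omega$, and let
\[
V_{\rm full}(\mu)=\sum_\omega \mu_\omega V(\delta_\omega),\qquad u=V-V_{\rm full}.
\]
We call $u$ the sender's \emph{gain}.

\textbf{Safe policies.} Either party can reveal the state, so the sender's maxmin payoff is $V_{\rm full}(\pi)$. A policy is worst-case optimal, or \emph{safe}, if it yields at least this payoff against every $\nu$. A policy \emph{pools} a nonempty set $B\subseteq\Omega$ if it puts positive probability on beliefs with $\mu_\omega>0$ for all $\omega\in B$. The set $B$ is \emph{poolable} if some safe policy pools it.

\textbf{Unnormalized beliefs.} For $x,y\in\R_+^\Omega$, write $xy$ for the coordinatewise product and $|x|=\sum_\omega x_\omega$. We regard $\R_+^D$ and $\Delta(D)$ as the sets of vectors and beliefs that vanish outside $D$. The vector $x_D$ agrees with $x$ on $D$ and vanishes elsewhere. We extend the gain to $\R_+^\Omega$ by $u(x)=|x|\,u(x/|x|)$ and $u(0)=0$.

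A \emph{plan} is a Borel measure $\tau$ on $\R_+^\Omega\setminus\{0\}$ with $\int|x|\,\tau(dx)<\infty$. Every policy is a plan. Write
\[
(\tau*f)(y)=\int f(xy)\,\tau(dx).
\]

\begin{lemma}\label{basic}
\leavevmode
\begin{enumerate}
\item A policy $\rho$ is safe if and only if $\rho*u\ge0$ on $\R_+^\Omega$.
\item For every plan $\tau$ there are $\varepsilon>0$ and a policy $\rho$ with $\rho*u=\varepsilon\,\tau*u$. If $x$ is an atom of $\tau$, then $x/|x|$ is an atom of $\rho$. If $\tau$ has finite support, so does $\rho$.
\end{enumerate}
\end{lemma}

The lemma lets us add and rescale plans freely. The prior affects how often the sender can pool a set, but not whether she can.

\textbf{Flat sets.} A nonempty set $D$ is \emph{flat} if, for every nonempty $D'\subseteq D$, the gain is zero Lebesgue-almost everywhere on $\Delta(D')$. Singletons are flat. We maintain the following assumption.

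\begin{assp}\label{reg}
For every flat set $D$, the payoff $V$ is twice continuously differentiable on a neighborhood of $\Delta(D)$ in $\Delta(\Omega)$.
\end{assp}

It implies that $u$ is zero everywhere on each flat face. Away from those faces, $V$ may have arbitrary jumps. The assumption holds for every $C^2$ payoff, and it holds generically when the receiver has finitely many actions (Section 4.1).

\section{Two States}

Let $\Omega=\{0,1\}$, and identify a belief with the probability $\mu$ of state $1$. For $\alpha\in[0,1]$, define
\[
F(\alpha)=\int_0^1 u(\mu)\,\mu^{-1-\alpha}(1-\mu)^{\alpha-2}\,d\mu .
\]
This integral is finite for $0<\alpha<1$. At $\alpha=1$ it is $+\infty$ if $u'(0)>0$, it is $-\infty$ if $u'(0)<0$, and it is finite otherwise. The same holds at $\alpha=0$, with $-u'(1)$ in place of $u'(0)$.

\subsection{Analysis}

If $\Omega$ is flat, every policy is safe. The remaining case is settled by the following special case of Theorem \ref{main}.

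\begin{prop}\label{two}
Suppose $\Omega=\{0,1\}$ is not flat. Some policy other than full disclosure is safe if and only if $F(\alpha)>0$ for every $\alpha\in[0,1]$.
\end{prop}

We outline the argument here. Put $\psi(t)=u(1,e^t)$, using the extended gain, so that $F(\alpha)=\int\psi(t)e^{-\alpha t}dt$. The nondegenerate part of a policy corresponds to a measure $\sigma$ on log-odds with $\int(1+e^s)\,\sigma(ds)<\infty$. By Lemma \ref{basic}, the policy is safe exactly when
\[
W(t)=\int\psi(t+s)\,\sigma(ds)\ge0\qquad\text{for all }t.
\]

For $0<\alpha<1$, Fubini's theorem gives
\[
\int W(t)e^{-\alpha t}dt=F(\alpha)\int e^{\alpha s}\sigma(ds).
\]
A safe policy with $\sigma\neq0$ therefore requires $F(\alpha)\ge0$. Equality would make $W$ vanish almost everywhere, and a Fourier argument rules this out. The slopes at the endpoints are tested by sending $t$ to $\pm\infty$.

For the converse, give $\sigma$ a density $e^{-\varphi}$. Let the slope $\varphi'$ rise slowly from just below $0$ to just above $1$, which makes $\int(1+e^s)\,\sigma(ds)$ finite. Near $s=-t$, the density is almost proportional to $e^{-\alpha s}$ with $\alpha=\varphi'(-t)$. If $u$ has zero slope at both ends, $W(t)e^{\varphi(-t)}$ is then uniformly close to $F(\alpha)$, and hence positive. If a slope is positive, $F$ has a pole. We remove it with a difference operator whose inverse preserves positivity.

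As an example, let $u(\mu)=\mu(1-\mu)\,[1-\theta\mu(1-\mu)]$. Both endpoint values of $F$ are $+\infty$, and in between
\[
F(\alpha)=\frac{\Gamma(\alpha)\Gamma(1-\alpha)}{2}\,\bigl[2-\theta\alpha(1-\alpha)\bigr].
\]
The sender can safely withhold information if and only if $\theta<8$. Against correlated information she needs $u\ge0$, that is, $\theta\le4$.

\section{Main Result}

With more states, two kinds of faces need to be tested.

First, call a set $C$ \emph{minimal} if it is not flat but all its nonempty proper subsets are.

Second, let $D$ be flat and $i\notin D$. For nonzero $x\in\R_+^D$, let $h_i(x)=\partial u(x)/\partial x_i$. This is the sender's marginal gain from mixing state $i$ into the belief $x/|x|$. Call the pair $(i,D)$ \emph{critical} if $h_i$ is not identically zero on $\Delta(D)$, but is identically zero on $\Delta(D')$ for every nonempty $D'\subsetneq D$.

For a nonempty set $E$, let $\lambda_E$ be the measure $d\mu/\prod_{\omega\in E}\mu_\omega$ on the relative interior of $\Delta(E)$. If $E$ is a singleton, $\lambda_E$ is a unit point mass. For minimal $C$ and critical $(i,D)$, define
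\[
F_C(\alpha)=\int u(\mu)\prod_{\omega\in C}\mu_\omega^{-\alpha_\omega}\,\lambda_C(d\mu),
\qquad
I(i,D)=\int h_i\,d\lambda_D .
\]
Call $\alpha\in\Delta(C)$ \emph{regular} unless $\alpha=\delta_i$ for some $i$ such that $(i,C\setminus\{i\})$ is critical. We show in the appendix that $F_C(\alpha)$ converges absolutely at every regular $\alpha$, and that $I(i,D)$ always does.

\begin{theorem}\label{main}
Under Assumption \ref{reg}, the following are equivalent for every nonempty $B\subseteq\Omega$.
\begin{enumerate}[label=(\roman*)]
\item $B$ is poolable.
\item Both of the following conditions hold:
\begin{enumerate}[label=(\alph*)]
\item $F_C(\alpha)>0$ for every minimal $C\subseteq B$ and every regular $\alpha\in\Delta(C)$;
\item $I(i,D)>0$ for every critical pair $(i,D)$ with $D\cup\{i\}\subseteq B$.
\end{enumerate}
\item Every belief in $\Delta(B)$ is induced with positive probability by some safe policy.
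\end{enumerate}
\end{theorem}

Condition (a) is the test of Section 3 on a face of arbitrary dimension. It is necessary because Nature can reveal that the state lies in $C$. Condition (b) is necessary because Nature can reveal that the state lies in $D\cup\{i\}$ and is almost certainly not $i$. To first order, the sender's gain is then governed by $h_i$.

For sufficiency, we construct plans face by face, starting from the minimal sets. Each new plan may make losses, but we bound these by the gains of plans already built on smaller faces. Adding large multiples of the earlier plans covers the losses. In the end, the accumulated gain covers the loss from any given belief in $\Delta(B)$, uniformly over Nature's signals.

The theorem also settles the status of full disclosure. Say that it is \emph{dominated} if some safe policy does strictly better against some $\nu$.

\begin{corollary}\label{full}
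Full disclosure is the only safe policy if and only if no pair of states is poolable. It is dominated if and only if some minimal set $C$ is poolable. In that case, one safe policy does strictly better than full disclosure against every $\nu$ that pools $C$, including the uninformative experiment.
\end{corollary}

\subsection{A receiver with finitely many actions}

Suppose the receiver maximizes expected utility over a finite set of actions, and the sender gets $v(a,\omega)$. Ties are broken against the sender, and any remaining ties by a fixed order. Call the problem \emph{generic} if
\begin{itemize}
\item the receiver has a unique best action $a_\omega$ in each state, and
\item $v(a_\omega,\omega')\ne v(a_{\omega'},\omega')$ whenever $a_\omega\ne a_{\omega'}$.
\end{itemize}

Take two states with different best actions, and label them $0$ and $1$. As the odds $\mu_1/\mu_0$ rise along the edge between them, the receiver takes actions $b_0=a_0,b_1,\dots,b_m=a_1$. He switches at odds $r_1<\dots<r_m$. Let $d_k^\omega=v(b_k,\omega)-v(b_{k-1},\omega)$, and define
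\begin{equation}\label{P}
P(\alpha)=\sum_{k=1}^m r_k^{-\alpha}\bigl[(1-\alpha)\,d_k^0-\alpha\, r_k\, d_k^1\bigr].
\end{equation}

\begin{prop}\label{finite}
In a generic finite-action problem, Assumption \ref{reg} holds, and:
\begin{enumerate}
\item A pair of states is poolable if and only if the two states have the same best action or $P>0$ on $[0,1]$.
\item A set is poolable if and only if each of its pairs is.
\item Every poolable set is pooled by a safe policy with finite support.
\end{enumerate}
\end{prop}

Part 2 has no counterpart under correlation. There, an action that the receiver takes only when he is torn among three states can force the sender to separate them. Here such an action never does, however much she dislikes it.

\section{Applications}

\subsection{Concealment under the threat of an audit}

An inspector tries to identify which of $N$ accounts holds a firm's hidden funds. He can name an account, which pays him $1$ if he is right and $0$ otherwise. He can instead order a full audit, which pays him $c\in(0,1)$. The firm is the sender. It gets $1$ if he names the wrong account, $0$ if he names the right one, and $-L<0$ if he audits.

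The inspector audits when no account has probability above $c$. Against correlated information, the theorem of \citet{DP} thus lets the firm pool $B$ only when $|B|<1/c$, however small $L$ is. Under independence the answer is quite different.

\begin{prop}\label{audit}
If $L(2c-1)<1-c$, every set of states is poolable. Otherwise, full disclosure is the only safe policy.
\end{prop}

For instance, take $c=2/3$. Correlated information forces full disclosure for every $L>0$. Independent information forces it exactly when $L\ge1$. The threshold depends on neither the prior nor the number of accounts.

In standard persuasion, $N$ signal realizations are enough. Safe concealment can take many more.

\begin{prop}\label{many}
Let $N=2$ and $c>1/2$. For every integer $m$ there is an $L$ at which the two states are poolable, but every safe policy that pools them has more than $m$ beliefs in its support.
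\end{prop}

\subsection{Smooth payoffs}

Outside the generic finite-action case, pairs need not decide the matter. Let there be three states, and let $V=p\,(1-\theta p)$ with $p=\mu_1\mu_2\mu_3$. Every pair is flat, and $\Omega$ is minimal. The critical pairs are $(i,\{j,k\})$, with $h_i=\mu_j\mu_k$, so condition (b) holds. The Dirichlet integral gives, at regular $\alpha$,
\[
F_\Omega(\alpha)=\prod_{i}\Gamma(1-\alpha_i)\cdot\Bigl[1-\frac{\theta}{24}\prod_i(1-\alpha_i)\Bigr].
\]
The last product is largest at the uniform $\alpha$, where it equals $8/27$. The three states can therefore be pooled if and only if $\theta<81$. Under correlation the condition is $\theta\le27$.

Condition (b) can also bind on a set that is not minimal. Take $V=\mu_1^2\mu_2^2-\mu_1\mu_2\mu_3$. The only minimal set is $\{1,2\}$, and it is poolable. But $(1,\{2,3\})$ is critical with $h_1=-\mu_2\mu_3$, so $\Omega$ is not poolable.

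\section{Discussion of Assumptions}

\subsection{Regularity near flat faces}

Some condition like Assumption \ref{reg} is needed for the test to be sufficient. With two states, let $\psi(t)=1$ for $t\ge0$, and let $\psi(t)=\chi(-t)e^t$ for $t<0$. Here $\chi=-1$ on the intervals $[4^k,4^k+k]$, $k\ge1$, and $\chi=1$ elsewhere. The running integral of $\chi$ is positive, so $F>0$ on $(0,1)$, and $F$ is $+\infty$ at both endpoints.

Now let $-t_k$ be the midpoint of the $k$th interval. By dominated convergence, $e^{-t_k}W(t_k)\to-\int e^s\sigma(ds)$. Hence only full disclosure is safe. Our theorem does not cover such payoffs. Nor does it cover nongeneric finite-action problems in which $V$ has a kink or a jump on a flat face.

\subsection{Nature's experiments}

The necessity proof lets Nature use arbitrarily strong signals. If the strength of outside information is bounded, our conditions still imply that $B$ can be pooled by a policy that never does worse than full disclosure. They may no longer be necessary for this. Restricting Nature to at most $N+1$ realizations changes nothing, since the proof of Lemma \ref{basic} uses no more.

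\section{Conclusion}

We have determined which states a sender can pool when she guards against all conditionally independent outside information. The answer depends on averages of her gain over full disclosure, so she can tolerate beliefs at which that gain is negative. In generic problems with finitely many actions, one explicit inequality for each pair of states decides the question. Our results identify the beliefs that safe policies can induce with positive probability. Finding the best safe policy under a given conjecture remains a linear program with a continuum of constraints, which we have not solved.

\appendix
\section{Appendix A: Proofs}

\textbf{Definitions and facts.} Throughout, $K$ and $c$ are positive constants that may change from line to line. They never depend on the point at which a function is evaluated. We write $E-i$ for $E\setminus\{i\}$, $D+i$ for $D\cup\{i\}$, and $\min_Ex$ for $\min_{j\in E}x_j$.

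Let $H_E=\{t\in\R^E:\sum_jt_j=0\}$. For $t\in H_E$, let $e^t\in\R_+^E$ have coordinates $e^{t_j}$. The range $r(t)=\max t-\min t$ is a norm on $H_E$. For any fixed $l\in E$, the measure $\lambda_E$ is Lebesgue measure in the coordinates $\log(\mu_j/\mu_l)$, $j\ne l$. We normalize Lebesgue measure on $H_E$ so that $t\mapsto e^t/|e^t|$ carries it to $\lambda_E$.

If $f$ is homogeneous of degree one on $\R_+^E$ and $\sum_{j\in E}\alpha_j=1$, put
\[
\M f(\alpha)=\int_{H_E}f(e^t)\,e^{-\alpha\cdot t}\,dt .
\]
Then $F_C=\M u$ with $E=C$. Since $h_i$ is homogeneous of degree zero, $I(i,D)=\int_{H_D}h_i(e^t)\,dt$.

For nonempty $D\subseteq E$ and $0<\eta\le1$, define
\[
g^\eta_{E,D}(x)=\min\nolimits_Ex\cdot\Bigl(\frac{\min_Dx}{\max_Ex}\Bigr)^{\eta},
\qquad g_E^\eta=g^\eta_{E,E},
\]
with value zero when $\min_Ex=0$. These functions are homogeneous of degree one, nonincreasing in $\eta$, and at most $\min_Ex$. We use three further facts.

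First, if $x$ is strictly positive on $E$ and $D'\subseteq E'\subseteq E$, then
\begin{equation}\label{shift}
g^\eta_{E',D'}(xy)\le \max\nolimits_Ex\cdot\Bigl(\frac{\max_Ex}{\min_Ex}\Bigr)^\eta g^\eta_{E',D'}(y).
\end{equation}
Second, suppose $\sum_j\alpha_j=1$ and the negative parts of the $\alpha_j$ sum to at most $\kappa$. Then $\alpha\cdot t\ge\min t-\kappa r(t)$, so
\begin{equation}\label{decay1}
g_E^1(e^t)\,e^{-\alpha\cdot t}\le e^{-(1-\kappa)r(t)}.
\end{equation}
Third, if $\alpha\in\Delta(E)$ and $t_i=\min t$, then $\alpha\cdot t\ge\alpha_it_i+(1-\alpha_i)\min_{E-i}t$, so
\begin{equation}\label{decay2}
g^1_{E,E-i}(e^t)\,e^{-\alpha\cdot t}\le e^{-(1-\alpha_i)r(t)}.
\end{equation}

Let $J(E)$ be the set of $i\in E$ such that $(i,E-i)$ is critical. Call $E$ \emph{relevant} if it is minimal or $J(E)\neq\emptyset$. If $D+i$ is flat, then $h_i=0$ on $\Delta(D)$. Hence no relevant set is flat, and a minimal set has no relevant proper subset. For relevant $E$, $i\in J(E)$ and $x\in\R_+^E$, define
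\[
G_E^\eta=g_E^\eta+\sum_{j\in J(E)}g^\eta_{E,E-j},
\qquad
T_i(x)=x_i\,h_i(x_{E-i})\,\ind\{x_i<\min\nolimits_{E-i}x\}.
\]
We set $T_i(x)=0$ whenever the indicator is zero. The dependence of $T_i$ on $E$ is left implicit.

\subsection{Proof of Lemma \ref{basic}}

Let $\mu$ and $x$ be the beliefs induced by the sender's and Nature's signals separately. By conditional independence, $(\mu,x)$ has density $|\mu x/\pi|$ with respect to $\rho\otimes\nu$. The final belief is the normalization of $\mu x/\pi$. Since $V_{\rm full}$ is affine, the sender's payoff exceeds $V_{\rm full}(\pi)$ by
\begin{equation}\label{payoff}
\int(\rho*u)(x/\pi)\,\nu(dx).
\end{equation}
So $\rho*u\ge0$ implies safety.

Conversely, suppose $(\rho*u)(y)<0$. Let Nature induce the belief $\pi y/|\pi y|$ with small positive probability and otherwise reveal the state. This is feasible because $\pi$ has full support. Degenerate beliefs contribute zero to \eqref{payoff}, so \eqref{payoff} is negative.

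For part 2, let $\tau'$ be the image of $|x|\,\tau(dx)$ under $x\mapsto x/|x|$. Homogeneity gives $\tau'*u=\tau*u$. For small $\varepsilon$, let $\rho$ be $\varepsilon\tau'$ plus mass $\pi_\omega-\varepsilon\int x_\omega\,\tau(dx)$ at each $\delta_\omega$. This is a policy with the stated properties. \qed

\subsection{The gain near flat faces}

\begin{lemma}\label{bounds}
\leavevmode
\begin{enumerate}
\item If $(i,D)$ is critical, then $|h_i(x)|\le K\min_Dx/\max_Dx$ for nonzero $x\in\R_+^D$. Hence $|T_i|\le Kg^1_{E,E-i}$.
\item If $E$ is not flat, then on $\R_+^E$,
\[
\Bigl|u-\sum_{i\in J(E)}T_i\Bigr|\le K\sum_{\substack{C\subseteq E\\ \text{minimal}}}g_C^1+K\sum_{\substack{E'\subsetneq E\\ \text{relevant}}}G^1_{E'} .
\]
\item On $\R_+^\Omega$, $|u|\le K\sum_{E\text{ relevant}}G_E^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By homogeneity we may assume $\max x=1$. By Assumption \ref{reg} and compactness, there is $q_0\in(0,1)$ with the following property. For every flat $D$, the first and second derivatives of $u$ are bounded on the convex set
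\[
\{x\in\R_+^\Omega:\ 1\le|x|\le N,\ x_j\le q_0\text{ for }j\notin D\}.
\]

Let $D_0$ be flat, $i\notin D_0$ and $x\in\R_+^{D_0}$. We first show that
\begin{equation}\label{hbound}
|h_i(x)|\le Kp,\qquad p=\max\{\min\nolimits_Dx:\ D\subseteq D_0,\ (i,D)\text{ critical}\},
\end{equation}
where $p=0$ if there is no such $D$. If $p=1$, this holds because $h_i$ is bounded. Otherwise $D_1=\{j:x_j>p\}$ is nonempty and contains no $D$ with $(i,D)$ critical. Thus $h_i(x_{D_1})=0$, and \eqref{hbound} follows because $h_i$ is Lipschitz. Taking $(i,D_0)$ critical proves part 1.

For part 2, let $q$ be the largest value of $\min_Cx$ over minimal $C\subseteq E$. Then $q^2\le\sum_Cg_C^1(x)$. If $q\ge q_0$, the claim follows because $u$ and the $T_i$ are bounded.

Suppose $q<q_0$. The set $D_0=\{j\in E:x_j>q\}$ is nonempty and contains no minimal set, so it is flat. Taylor's theorem at $x_{D_0}$ gives
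\begin{equation}\label{taylor}
\Bigl|u(x)-\sum_{i\in E\setminus D_0}x_i\,h_i(x_{D_0})\Bigr|\le Kq^2 .
\end{equation}
There are two cases.

\emph{Case 1: $D_0=E-i$ for some $i\in J(E)$.} Then $x_i$ is the strict minimum on $E$. The sum in \eqref{taylor} equals $T_i(x)$, and every other $T_j(x)$ is zero. The claim follows.

\emph{Case 2: otherwise.} Every $T_j(x)$ is zero. Indeed, suppose $j\in J(E)$ and $x_j$ is the strict minimum on $E$. As $E-j$ is flat, every minimal subset of $E$ contains $j$. So $q=x_j$ and $D_0=E-j$, which is Case 1.

Now take $i\in E\setminus D_0$ and a critical pair $(i,D)$ with $D\subseteq D_0$. Since we are not in Case 1, $D+i\subsetneq E$. Also $x_i\le q<\min_Dx$, so $x_i\min_Dx\le g^1_{D+i,D}(x)$. The claim follows from \eqref{hbound} and \eqref{taylor}.

Part 3 is trivial if $x$ has flat support. Otherwise, apply parts 1 and 2 with $E$ equal to the support of $x$.
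\end{proof}

Two consequences will be used repeatedly. For a critical pair $(i,D)$, we have $|h_i(e^t)|\le Ke^{-r(t)}$ on $H_D$. For a minimal set $C$, we have on $\R_+^C$
\begin{equation}\label{mindec}
u=\sum_{i\in J(C)}T_i+f_0,\qquad |f_0|\le Kg_C^1 .
\end{equation}
By \eqref{decay1} and \eqref{decay2}, it follows that $|u(e^t)|e^{-\alpha\cdot t}\le Ke^{-c\,r(t)}$ on $H_C$ for each regular $\alpha$. In particular, the integrals in Theorem \ref{main} converge absolutely.

\subsection{Proof of Theorem \ref{main}}

Statement (iii) implies (i): take a belief with support $B$. We prove the two remaining implications.

\subsubsection{(i) implies (ii)}

\begin{lemma}\label{fourier}
Let $f$ be a Borel function on $\R^d$, $d\ge0$, that is not almost everywhere zero and satisfies $|f(t)|\le Ke^{-c\|t\|}$. Let $\sigma$ be a nonzero finite positive measure. If $W(t)=\int f(t+s)\,\sigma(ds)\ge0$ for almost every $t$, then $\int f>0$.
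\end{lemma}

\begin{proof}
The case $d=0$ is immediate. In general, $\int W=\sigma(\R^d)\int f$. If $\int f\le0$, then $W=0$ almost everywhere, so $\hat f(\xi)\hat\sigma(-\xi)=0$ for all $\xi$. The transform $\hat\sigma$ is continuous and nonzero at the origin. So $\hat f$ vanishes on an open set. Exponential decay makes $\hat f$ real analytic. Hence $\hat f=0$ and $f=0$ almost everywhere, a contradiction.
\end{proof}

Let $\rho$ be safe and pool $B$.

\emph{Condition (a).} Let $C\subseteq B$ be minimal, let $\alpha$ be regular, and put $f(t)=u(e^t)e^{-\alpha\cdot t}$ on $H_C$. All proper subsets of $C$ are flat and $C$ is not, so $f$ is not almost everywhere zero.

For $t\in H_C$, we have $u(e^t\mu)=0$ unless $\mu$ is strictly positive on $C$. For such $\mu$, let $s(\mu)\in H_C$ be the point with $e^{s(\mu)}$ proportional to $\mu_C$. Then
\[
u(e^t\mu)\,e^{-\alpha\cdot t}=f(t+s(\mu))\prod_{j\in C}\mu_j^{\alpha_j}.
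\]
Let $\sigma$ be the image under $s$ of $\prod_{j\in C}\mu_j^{\alpha_j}\rho(d\mu)$, restricted to these beliefs. It is finite, and it is nonzero because $\rho$ pools $C$. Lemmas \ref{basic} and \ref{fourier} give $F_C(\alpha)>0$.

\emph{Condition (b).} Let $(i,D)$ be critical with $D+i\subseteq B$. Every relevant subset of $D+i$ contains $i$. So Lemma \ref{bounds} gives $|u(x)|\le Kx_i$ on $\R_+^{D+i}$.

Fix $t\in H_D$, and let $y^\varepsilon=e^t+\varepsilon\delta_i$. As $\varepsilon\downarrow0$, the bounded quantity $u(y^\varepsilon\mu)/\varepsilon$ tends to $\mu_ih_i(e^t\mu_D)$ if $\mu_D\ne0$. It equals zero if $\mu_D=0$. By criticality, the limit is zero unless $\mu$ is strictly positive on $D$. Safety and dominated convergence give
\[
\int_{\{\min_D\mu>0\}}h_i\bigl(e^{t+s(\mu)}\bigr)\,\mu_i\,\rho(d\mu)\ge0,
\]
where now $s(\mu)\in H_D$. The image of $\mu_i\rho(d\mu)$ on this set is nonzero, because $\rho$ pools $D+i$. The function $t\mapsto h_i(e^t)$ is continuous and not identically zero. Lemma \ref{fourier} gives $I(i,D)>0$.

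\subsubsection{(ii) implies (iii)}

An \emph{$\eta$-plan on $E$} is the image under $s\mapsto e^s$ of a measure $k(s)\,ds$ on $H_E$, where $k$ is smooth and
\begin{equation}\label{kernel}
c\le k(s)\,e^{\max s+\eta r(s)}\le K .
\end{equation}
It is a plan because $e^{-\eta r(s)}$ is integrable. By \eqref{shift} and the integrability of $e^{-\eta r(s)/2}$, an $\eta$-plan $\tau$ on $E$ satisfies
\begin{equation}\label{stable}
\tau*G^{\eta/2}_{E'}\le K\,G^{\eta/2}_{E'}\qquad\text{for every relevant }E'\subseteq E.
\end{equation}
In the next two lemmas, $|E|\ge2$, and the functions $f$ and $f_0$ are Borel and homogeneous of degree one on $\R_+^E$.

\begin{lemma}\label{smooth}
Suppose $|f|\le Kg_E^1$ and $\M f>0$ on $\Delta(E)$. For every sufficiently small $\eta>0$, there is an $\eta$-plan $\tau$ on $E$ with $\tau*f\ge c\,g_E^\eta$.
\end{lemma}

\begin{proof}
For $\eta\le1/2$, let $A_\eta=\{(1+\eta)p-\eta q:\ p,q\in\Delta(E)\}$. By \eqref{decay1}, $\M f$ is finite and continuous on $A_{1/2}$. So there is $c_0>0$ such that $\M f\ge2c_0$ on $A_\eta$ for all small $\eta$. Fix such an $\eta$.

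For $\ell>0$, put
\[
\Lambda(s)=\ell\log\sum_{j\in E}e^{s_j/\ell},\qquad
\varphi(s)=(1+\eta)\Lambda(s)+\eta\Lambda(-s),\qquad k=e^{-\varphi}.
\]
Since $0\le\Lambda(s)-\max s\le\ell\log|E|$, the function $k$ satisfies \eqref{kernel}. The function $\varphi$ is convex, its gradient lies in $A_\eta$, and its Hessian has norm at most $2/\ell$.

Fix $t\in H_E$, and let $\alpha=\nabla\varphi(-t)$. Then $\varphi(z-t)=\varphi(-t)+\alpha\cdot z+Q(z)$, with $0\le Q(z)\le\|z\|^2/\ell$. Substituting $z=t+s$,
\[
\frac{(\tau*f)(e^t)}{k(-t)}=\int_{H_E}f(e^z)\,e^{-\alpha\cdot z}e^{-Q(z)}\,dz .
\]
By \eqref{decay1}, this differs from $\M f(\alpha)$ by at most $(K/\ell)\int\|z\|^2e^{-r(z)/2}dz$. The bound does not depend on $t$, and it is below $c_0$ for large $\ell$. For such $\ell$,
\[
(\tau*f)(e^t)\ge c_0\,k(-t)\ge c\,e^{\min t-\eta r(t)}=c\,g_E^\eta(e^t).
\]
Homogeneity extends this to every $y$ with $\min_Ey>0$. If $\min_Ey=0$, both sides are zero.
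\end{proof}

The terms $T_i$ decay too slowly for Lemma \ref{smooth}. To remove them, define for $i\in E$
\[
(S_if)(x)=\tfrac12f(x+x_i\delta_i),\qquad Z_if=f-S_if .
\]
Thus $S_i$ doubles coordinate $i$ and halves the value. These operators commute with one another and with $\tau*{}$. By \eqref{shift}, they preserve the class of functions bounded by a multiple of $g_E^1$. By translation invariance of Lebesgue measure,
\begin{equation}\label{mult}
\M(Z_if)(\alpha)=(1-2^{\alpha_i-1})\,\M f(\alpha)
\end{equation}
whenever $\M f(\alpha)$ converges absolutely.

\begin{claim}\label{residue}
Let $i\in J(E)$. Then $|Z_iT_i|\le Kg_E^1$ and $\M(Z_iT_i)(\delta_i)=I(i,E-i)\log2$. If $I(i,E-i)>0$, then $\M T_i$ is bounded below on $\Delta(E)\setminus\{\delta_i\}$.
\end{claim}

\begin{proof}
With $m=\min_{E-i}x$, we have
\[
Z_iT_i(x)=x_i\,h_i(x_{E-i})\,\ind\{m/2\le x_i<m\}.
\]
Lemma \ref{bounds}(1) gives the bound. At $\alpha=\delta_i$ the factor $x_i$ cancels, and integrating over $\log x_i$ gives the formula.

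By \eqref{decay2} and \eqref{mult}, $\M T_i(\alpha)=\M(Z_iT_i)(\alpha)/(1-2^{\alpha_i-1})$ for $\alpha\ne\delta_i$. The numerator is continuous on $\Delta(E)$ and positive at $\delta_i$. So the ratio is positive near $\delta_i$ and bounded away from that neighborhood.
\end{proof}

\begin{lemma}\label{poles}
Let $E$ be relevant, let $J=J(E)$, and let $f=\sum_{i\in J}T_i+f_0$ with $|f_0|\le Kg_E^1$. Suppose $I(i,E-i)>0$ for all $i\in J$, and $\M f>0$ on $\Delta(E)\setminus\{\delta_i:i\in J\}$. For every sufficiently small $\eta>0$, there is an $\eta$-plan $\tau$ on $E$ with $\tau*f\ge c\,G_E^\eta$.
\end{lemma}

\begin{proof}
Put $\tilde f=\bigl(\prod_{j\in J}Z_j\bigr)f$. By Claim \ref{residue}, $|\tilde f|\le Kg_E^1$. By \eqref{mult}, $\M\tilde f>0$ on $\Delta(E)\setminus\{\delta_i:i\in J\}$.

Now let $i\in J$. The integral $\M(f-T_i)(\delta_i)$ converges absolutely, so \eqref{mult} gives $\M(Z_i(f-T_i))(\delta_i)=0$. Hence $\M(Z_if)(\delta_i)=I(i,E-i)\log2$, and this integral converges absolutely. Each remaining $Z_j$ multiplies it by $1/2$. So $\M\tilde f(\delta_i)>0$ too. Lemma \ref{smooth} yields an $\eta$-plan $\tau$ with
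\[
\tau*\tilde f\ge c\,g_E^\eta\ge0 .
\]

It remains to undo the differences. Suppose $|W(y)|\le K\min_Ey$. Since $|E|\ge2$, we have $S_i^nW\to0$ pointwise as $n\to\infty$. Telescoping gives
\[
W=\sum_{n\ge0}S_i^nZ_iW .
\]
So $Z_iW\ge0$ implies $W\ge S_i^nZ_iW\ge0$ for every $n\ge0$. The function $\tau*f$ satisfies this bound, because $|f(x)|\le K\min_Ex$ and $\tau$ is a plan. So do its successive differences. Remove the operators $Z_j$ one at a time, leaving a given $Z_i$ for last. We obtain $\tau*f\ge c\,g_E^\eta$, and also
\[
\tau*f\ge S_i^n(\tau*\tilde f)\ge c\,S_i^ng_E^\eta\qquad(i\in J,\ n\ge0).
\]

Fix $i\in J$ and $y$ with $\min_Ey>0$, and let $m=\min_{E-i}y$. If $y_i\ge m$, then $g^\eta_{E,E-i}(y)=g_E^\eta(y)$. If $y_i<m$, choose $n$ with $m/2\le2^ny_i<m$. Then
\[
S_i^ng_E^\eta(y)=y_i\Bigl(\frac{2^ny_i}{\max_Ey}\Bigr)^\eta\ge\tfrac12\,g^\eta_{E,E-i}(y).
\]
In both cases $(\tau*f)(y)\ge c\,g^\eta_{E,E-i}(y)$. Averaging these bounds proves the lemma.
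\end{proof}

\begin{lemma}\label{induct}
Suppose (ii) holds. For every relevant $E\subseteq B$ and every $\eta\in(0,1]$, there is a plan $\tau$ with $\tau*u\ge G_E^\eta$.
\end{lemma}

\begin{proof}
We use induction on $|E|$. Since $G_E^\eta$ is nonincreasing in $\eta$, it suffices to treat small $\eta$. If $E$ is minimal, apply Lemma \ref{poles} to the decomposition \eqref{mindec}, and rescale the plan.

Suppose $E$ is not minimal. It then contains a minimal set $C\subsetneq E$. Take a nonzero continuous function on $H_E$ that is nonnegative and has compact support. Let $b$ be the function on $\R_+^E$ that is homogeneous of degree one, vanishes when $\min_Ex=0$, and takes these values at the points $e^t$. Then $b\le Kg_E^1$, $b\le Kg_C^1$, and $\M b\ge c$ on $\Delta(E)$.

By condition (b) and Claim \ref{residue}, the function
\[
f=\sum_{i\in J(E)}T_i+Ab
\]
satisfies the hypotheses of Lemma \ref{poles} for a large constant $A$. After rescaling, we get an $\eta$-plan $\tau_0$ on $E$ with $\tau_0*f\ge G_E^\eta$.

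All minimal subsets of $E$ are proper. So Lemma \ref{bounds}(2) gives, on $\R_+^E$,
\[
|u-f|\le K\sum_{E'}G^1_{E'}\le K\sum_{E'}G^{\eta/2}_{E'},
\]
where $E'$ ranges over the relevant proper subsets of $E$. By \eqref{stable}, for some constant $K_0$,
\[
\tau_0*u\ge G_E^\eta-K_0\sum_{E'}G^{\eta/2}_{E'} .
\]
The induction hypothesis supplies plans $\tau_{E'}$ with $\tau_{E'}*u\ge G_{E'}^{\eta/2}$. The plan $\tau=\tau_0+K_0\sum_{E'}\tau_{E'}$ has the required property.
\end{proof}

We can now finish the proof. Fix $\mu\in\Delta(B)$. By Lemma \ref{bounds}(3) and \eqref{shift}, there is a constant $K_\mu$ such that
\begin{equation}\label{last}
|u(\mu y)|\le K_\mu\sum_{\substack{E\subseteq B\\ \text{relevant}}}G_E^1(y)\qquad\text{for all }y\in\R_+^\Omega .
\end{equation}
Take plans $\tau_E$ from Lemma \ref{induct} with $\eta=1$. Let $\tau$ be $K_\mu\sum_E\tau_E$ plus a unit mass at $\mu$. Then $\tau*u\ge0$. By Lemma \ref{basic}, some safe policy has an atom at $\mu$. \qed

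\subsection{Proofs for Sections 3 and 4}

\textbf{Proposition \ref{two}.} The set $\Omega$ is minimal. The pair $(1,\{0\})$ is critical exactly when $u'(0)\ne0$, and then $I(1,\{0\})=u'(0)$. In that case $F(1)=\pm\infty$, with the sign of $u'(0)$. The same holds for $(0,\{1\})$, $-u'(1)$ and $F(0)$. So conditions (a) and (b) together say that $F>0$ on $[0,1]$. \qed

\medskip
\noindent\textbf{Corollary \ref{full}.} Every policy other than full disclosure pools some pair, which gives the first statement. A policy that pools no minimal set induces only beliefs with flat support. Its gain \eqref{payoff} is then zero against every $\nu$.

If a minimal set $C$ is poolable, Theorem \ref{main} and Lemmas \ref{induct} and \ref{basic} give a safe policy with $\rho*u\ge\varepsilon g_C^1$. For this policy, \eqref{payoff} is positive whenever $\nu$ pools $C$. \qed

\medskip
\noindent\textbf{Proposition \ref{finite}.} Suppose all states in $D$ have the same best action $a$. Then $a$ is the unique best action on a neighborhood of $\Delta(D)$. On that neighborhood,
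\[
u(x)=\sum_ix_i\,[v(a,i)-v(a_i,i)].
\]
Hence $D$ is flat, and each $h_i$ is constant on $\Delta(D)$. By genericity, a pair with different best actions is not flat. So the flat sets are exactly those with a common best action, and Assumption \ref{reg} holds.

The minimal sets are the pairs with different best actions. The critical pairs are the $(i,\{j\})$ with $a_i\ne a_j$. Thus (ii) is a condition on pairs, which proves part 2.

For part 1, take a pair $\{0,1\}$ with different best actions. Set $r_0=0$ and $r_{m+1}=\infty$. On $(r_k,r_{k+1})$ we have $u(1,r)=p_k+q_kr$, where
\[
p_k=v(b_k,0)-v(b_0,0),\qquad q_k=v(b_k,1)-v(b_m,1).
\]
Note that $p_0=q_m=0$. Integrating piece by piece gives, for $0<\alpha<1$,
\[
F(\alpha)=\int_0^\infty u(1,r)\,r^{-\alpha-1}dr=\frac{P(\alpha)}{\alpha(1-\alpha)} .
\]
Also $P(0)=p_m=I(0,\{1\})$ and $P(1)=q_0=I(1,\{0\})$. So (a) and (b) say that $P>0$ on $[0,1]$.

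For part 3, let $E=\{0,1\}$ be a poolable minimal pair. Here $J(E)=E$, so $G_E^\eta(y)\ge\min_Ey$. Lemma \ref{poles} gives a smooth density $k$ on $\R$ with $\int e^{|s|}k(s)\,ds<\infty$ such that, whenever $\min_Ey>0$,
\[
\int\psi_y(s)\,k(s)\,ds\ge1,\qquad\text{where }\psi_y(s)=\frac{u(y_0e^{-s},\,y_1e^s)}{\min_Ey}.
\]
We have $|\psi_y(s)|\le Ke^{|s|}$, uniformly in $y$. So for large $R$, the integral over $[-R,R]$ is at least $3/4$ for all $y$.

On $[-R,R]$, the function $\psi_y$ consists of at most $m+1$ pieces of the form $\beta e^{-s}+\gamma e^s$. The coefficients are bounded uniformly in $y$. This is because $p_0=q_m=0$, and because $y_0$ and $y_1$ are comparable whenever an intermediate piece occurs. Hence $\psi_yk$ has uniformly bounded variation on $[-R,R]$, and its Riemann sums converge uniformly in $y$.

A fine Riemann sum therefore gives a finitely supported plan with $\tau*u\ge\frac12\min_Ey\ge\frac16G_E^1$. Multiples of these plans can serve as the $\tau_E$ after \eqref{last}. \qed

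\subsection{Proofs for Section 5}

\textbf{Proposition \ref{audit}.} The problem is generic, the best actions in different states are distinct, and all edges look alike. By Proposition \ref{finite}, it suffices to test one pair. Both boundary slopes equal $1$. If $c\le1/2$, the gain is positive almost everywhere on the edge, so the test is passed.

Let $c>1/2$, and put $R=c/(1-c)$. Define $f_L(t)=u(1,e^t)\,e^{-t/2}$. This function is even. It equals $e^{-|t|/2}$ for $|t|>\log R$, and $-2L\cosh(t/2)$ for $|t|<\log R$. Therefore
\[
F(\tfrac12)=\int f_L=4\bigl[(1+L)R^{-1/2}-LR^{1/2}\bigr].
\]
This is positive exactly when $L<L^*=1/(R-1)=(1-c)/(2c-1)$. The sign pattern of $f_L$ gives, for $0<\alpha<1$,
\[
F(\alpha)=\int f_L(t)\cosh\bigl((\alpha-\tfrac12)t\bigr)\,dt\ \ge\ \cosh\bigl((\alpha-\tfrac12)\log R\bigr)\,F(\tfrac12).
\]
So the test is passed if and only if $L<L^*$. \qed

\medskip
\noindent\textbf{Proposition \ref{many}.} Suppose the claim fails for some $m$. Then there are $L_n\uparrow L^*$ and safe policies that pool the two states using at most $m$ beliefs. As in the proof of condition (a), with $\alpha=1/2$, we obtain nonzero measures $\sigma_n$ with at most $m$ atoms such that
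\[
\int f_{L_n}(t+s)\,\sigma_n(ds)\ge0\qquad\text{for all }t.
\]
Translate and rescale $\sigma_n$ so that its heaviest atom is at $0$ and has mass $1$. Along a subsequence, the mass of each atom converges, and its location either converges or escapes to infinity. Let $\sigma\neq0$ consist of the limits of the atoms that do not escape.

The functions $f_{L_n}$ converge uniformly to $f_{L^*}$, which vanishes at infinity and has two discontinuities. Hence $\int f_{L^*}(t+s)\,\sigma(ds)\ge0$ for all but finitely many $t$. Lemma \ref{fourier} gives $\int f_{L^*}>0$. But this integral is zero by the definition of $L^*$. \qed

\end{document}
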